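\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\UU{{\cal U}}
\def\FF{{\cal F}}
\def\DD{{\cal D}}
\def\X{{\sf X}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\varepsilon}
\def\s{\sigma}
\def\D{\Delta}
\def\L{\Lambda}
\def\Int{\operatorname{Int}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Long-time Glauber dynamics of the lattice Ising model:\\
Competing histories, permanent loss, and sharp recovery of Gibbsianness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ising model on $\Z^d$, $d\ge2$, started in equilibrium at inverse temperature $\b$ and field $h$, and evolving under a Glauber dynamics with parameters $\b',h'$. We assume only that $\b'<\b_c$ or $h'\neq0$. This includes cooling to arbitrarily low temperatures in an arbitrarily weak field. For every initial state except the critical one we decide whether the evolved measure is Gibbs at large times.

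For $\b<\b_c$ or $h\ne0$ it is Gibbs at all large times. For $h=0$ and every $\b>\b_c$ it is non-Gibbs at all large times.

For $\b>\b_c$ and small $h\neq0$ the recovery of the Gibbs property is sharp. The measure is non-Gibbs from a time independent of $h$ up to a threshold of order $\log(1/|h|)$, and it is Gibbs at the threshold and ever after.

The earlier lattice results of this kind required nearly independent spin flips and, for the loss of Gibbsianness, a very low initial temperature. We need neither assumption, and we use no spin-flip symmetry of the dynamics.
\end{abstract}

\section{Introduction}

A Gibbs measure which evolves under a spin-flip dynamics can stop being Gibbs in finite time. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} discovered this for the Ising model on $\Z^d$. They showed that heating makes a sufficiently cold zero-field state non-Gibbs at all large times, and that in a small initial field the Gibbs property can be lost and later recovered. Their dynamics has to be a small perturbation of independent spin flips, because the proof rests on a space-time expansion \cite{MN}. The time intervals covered by their results are separated by gaps, and they left low-temperature dynamics as an open problem.

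Much more is known in simpler geometries. K\"ulske and Le Ny \cite{KL} found sharp transition times for the Curie-Weiss model under independent flips. Ermolaev and K\"ulske \cite{EK} allowed a zero-field Glauber dynamics of any temperature. In their phase diagram the long-time behavior is decided by the initial state: high-temperature states stay Gibbs, while low-temperature states become non-Gibbs under heating and under cooling. They traced the discontinuities to the existence of several optimal histories for one final magnetization, and asked how much of this holds on the lattice. The large-deviation approach was developed further in \cite{EFHR2,FHM,FHM2,KRZ}, and there are recent results on trees \cite{BKS}.

In the present paper we determine the long-time behavior on $\Z^d$ for every dynamics off the half-line $\{\b'\ge\b_c,\ h'=0\}$ and every non-critical initial state. As in \cite{EK}, the Gibbs property is lost for good exactly when the initial state lies on the line of phase coexistence. Close to that line we find a sharp time of recovery. To our knowledge no sharp transition time was known for an interacting Glauber dynamics on $\Z^d$.

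\subsection{The initial measure}

Let $d\ge2$. On $\{-1,1\}^{\Z^d}$ consider the formal Hamiltonian
\[
H_{\b,h}(\s)=-\b\sum_{x\sim y}\s_x\s_y-h\sum_x\s_x ,\qquad 0\le\b<\infty,
\]
with critical point $(\b_c,0)$. We write
\[
\UU=\{(\b,h):\ \b<\b_c\ \text{ or }\ h\neq0\}
\]
for the non-critical uniqueness region. For $\b>\b_c$ we denote by $\mu^\pm$ the two pure phases in zero field, and by $\pm m^*\neq0$ their magnetizations. The initial measure $\mu_0$ is any translation-invariant Gibbs measure for $H_{\b,h}$.

\subsection{The dynamics}

Put $H'=H_{\b',h'}$. Each site carries a Poisson clock of rate one. When the clock at $x$ rings, a mark is drawn uniformly from $[0,1]$. The spin at $x$ becomes $+1$ if the mark is below
\[
p_x(\s)=\tfrac12+\tfrac12\tanh\Bigl(h'+\b'\sum_{y\sim x}\s_y\Bigr),
\]
and $-1$ otherwise. We write $\X^\xi_t$ for the process started from $\xi$, with the same clocks and marks for all $\xi$. It is increasing in $\xi$. The semigroup is $P_t$, and $\mu_t=\mu_0P_t$.

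\subsection{The notion of Gibbsianness on the lattice}

\begin{defn}
A probability measure is {\em Gibbs} if it satisfies the DLR equations for some absolutely summable interaction.
\end{defn}

Let $\eta^x$ be the configuration $\eta$ flipped at $x$, and $\mu^x$ the image of $\mu$ under this flip. By the theorem of Kozlov and Sullivan, $\mu$ is Gibbs if and only if every $d\mu^x/d\mu$ has a continuous version (see \cite[Section 2.4]{EFHR}).

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $d\ge2$ and $(\b',h')\in\UU$.
\begin{enumerate}
\item Initial state in the uniqueness region.\\
If $(\b,h)\in\UU$, then $\mu_t$ is Gibbs for all sufficiently large $t$.
\item Initial state on or near the coexistence line.\\
For every $\b>\b_c$ there are $T,C<\infty$ and $h_0>0$, depending only on $d,\b,\b',h'$, such that the following holds.
\begin{enumerate}
\item If $h=0$, then $\mu_t$ is not Gibbs for any $t\ge T$.
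\item If $0<|h|\le h_0$, there is a time $t_{\rm rec}=t_{\rm rec}(h)>T$ such that
\begin{itemize}
\item for all $T\le t<t_{\rm rec}$ the measure $\mu_t$ is not Gibbs,
\item for all $t\ge t_{\rm rec}$ the measure $\mu_t$ is Gibbs.
\end{itemize}
Moreover $\frac12\log\frac1{|h|}-C\le t_{\rm rec}\le C\log\frac1{|h|}$.
\end{enumerate}
\end{enumerate}
\end{thm}

The measure $\mu_t$ is always Gibbs for small $t$ \cite{EFHR}, so part 2(b) describes a loss followed by a recovery. With $h'=0$, part 2(a) covers heating from any temperature below the critical one to any temperature above it. With $h'\ne0$ it also covers heating and cooling between any two low temperatures, which are the lattice counterparts of regions 2 and 3 of \cite{EK}.

Three questions remain open. We do not treat dynamics with $\b'\ge\b_c$ and $h'$ exactly zero, and our $T$ is not uniform as this half-line is approached. We do not treat the critical initial state. Finally, we do not prove that the first loss of Gibbsianness, which occurs by time $T$, is sharp.

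\subsection{Strategy of proof}

We study the initial configuration $\s$ conditioned on the configuration $\eta$ at time $t$. In Section 2 we show that for large $t$ the conditioning adds only a small quasilocal interaction to $H_{\b,h}$, uniformly in $\eta$. This gives part 1.

For $\b>\b_c$ two histories compete, one starting in each pure phase. In Section 3 we use a contour model to define the difference $\psi(A,\eta)$ of their free energies in a region $A$. Its density ranges over an interval $[\a_-,\a_+]$ as $\eta$ varies. In Section 4 we prove that
\[
\mu_t\text{ is not Gibbs}\iff \a_-<0<\a_+ .
\]
Without symmetry there is no obvious candidate for a bad configuration, such as the chessboard. We construct one whose $\psi(A,\eta)$ is a small multiple of the boundary of $A$, for all $A$ at once.

In Section 5 we observe that the conditions $\a_-\ge0$ and $\a_+\le0$ are uniform bounds on a likelihood ratio. A Markov evolution preserves such bounds, and this makes the recovery sharp. The Appendix contains the representation of the pure phases behind the contour model.

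\subsection{Notation and quoted results}

Constants $c,C>0$ may change from line to line. They depend on $d,\b,\b',h'$, and in Section \ref{sec:unique} also on $h$.

Given an integer $L$, we tile $\Z^d$ by {\em blocks} $Lb+\{0,\dots,L-1\}^d$, $b\in\Z^d$, and identify a set of blocks with the set of its sites. We write $|A|$ for the number of blocks in $A$ and $\#A$ for the number of sites. Distance, adjacency and connectedness of blocks refer to the $\ell^\infty$-norm of $b$. The $r$-neighborhood of $A$ is $[A]_r$. Two sets are {\em separated} if their distance is at least $2$. The {\em holes} of a finite set $A$ are the bounded components of its complement, and $\bar A$ is the union of $A$ and its holes. We call $A$ {\em full} if $A=\bar A$.

By $\partial A$ we mean the set of nearest-neighbor edges of the block lattice with exactly one end in $A$. For a cube $Q$, the set $\partial_QA$ consists of those with both ends in $Q$. For finite $A$, boxes $\L$ and cubes $Q$,
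\begin{gather}
\sum_{b\in A}e^{-\dist(b,A^c)}+\sum_{b\notin A}e^{-\dist(b,A)}\le C|\partial A|,\label{G1}\\
|\partial(A\cap\L)|\le|\partial A|,\qquad|\partial(A\setminus\L)|\le2|\partial A|,\label{G2}\\
|\partial B|\le C|\partial_QB|\quad\text{if }B\subset Q,\ |B|\le|Q|/2.\label{G3}
\end{gather}
For \eqref{G1}, assign each block to a closest boundary edge. For \eqref{G2} and \eqref{G3}, count along lines parallel to the axes, using for \eqref{G3} the isoperimetric inequality $|B|\le CN|\partial_QB|$ in a cube of side $N$.

We use the following two known results repeatedly.

\medskip\noindent{\bf Exponential ergodicity.} For the Glauber dynamics with parameters in $\UU$, started from the two constant configurations,
\begin{equation}\label{erg}
\P\bigl(\X^+_s(0)\ne\X^-_s(0)\bigr)\le Ce^{-cs}.
\end{equation}
Indeed, exponential weak mixing holds in $\UU$ \cite{ABF,Ott1}, and it implies \eqref{erg} by \cite{MO}.

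\medskip\noindent{\bf Cluster expansion} \cite{KP}. Let the finite connected sets $Y$ of blocks have real weights with $|z(Y)|\le\delta^{|Y|}$, where $\delta\le\delta_0(d)$. Then for every finite $W$,
\begin{equation}\label{CE}
\sum_{\substack{\{Y_i\}\text{ in }W\\ \text{pairwise separated}}}\prod_iz(Y_i)=\exp\sum_{X\subset W}u_X,\qquad|u_X|\le\delta^{|X|/2}.
\end{equation}
The term $u_X$ depends only on the weights $z(Y)$ with $Y\subset X$, and vanishes if they all do. Here and below, $X$ runs over non-empty finite connected sets of blocks.

\section{The transition kernel at large times}

Put $v=20d$. In this section $t$ is large and $2vt\le L\le5vt$. We first work on a torus whose side is a large multiple of $L$, and write $\pi$ for its Gibbs measure for $H'$. Flipping $n$ spins changes the $\pi$-probability of a configuration by at most a factor $C^n$. We refer to this as finite energy.

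\subsection{A smoothing estimate}

Fix a time interval of length $s$. A {\em chain} of length $n$ is a self-avoiding nearest-neighbor path $x_0,\dots,x_n$ such that $x_0,\dots,x_{n-1}$ ring at decreasing times in the interval. For $n\ge vs$, the probability that such a chain starts at a given site is at most $(2ds)^n/n!\le e^{-n}$. The same holds for chains ending at a given site. The {\em cone} of a set $S$ of sites consists of the endpoints of all chains starting in $S$, including those of length zero.

Let $\Pi g(\xi)=\E[g(\X^\xi_s)\mid\text{ring times}]$. This random operator is a product of single-site Markov kernels which are self-adjoint in $L^2(\pi)$. If $g$ depends only on the spins in $S$, then $\Pi g$ depends only on the spins in the cone of $S$.

Run the dynamics in the box of radius $\lceil vs\rceil$ around $x$, once with all initial and boundary spins $+1$ and once with all of them $-1$. Let $\DD_s$ be the set of sites $x$ for which the two results at $x$ differ. By \eqref{erg} and the bound on chains,
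\begin{equation}\label{Ds}
\P(x\in\DD_s)\le Ce^{-cs}.
\end{equation}
By monotonicity, $\X^\xi_s(x)$ does not depend on $\xi$ when $x\notin\DD_s$.

\begin{lem}\label{smooth}
Let $\Pi$ and the cone refer to an interval of length $t/2$. If $g\ge0$ depends only on the spins in $S$, and $Y$ is a set of blocks, then
\[
\E\bigl[\|\Pi g\|_\infty\,;\ \mathrm{cone}(S)\subset Y\bigr]\le e^{|Y|}\,\pi(g).
\]
\end{lem}

\begin{pf}
We may assume that $S\subset Y$ and $\pi(g)=1$. Then $\|g\|_\infty\le e^{C\#Y}$ by finite energy. Divide the interval into $n$ equal pieces of length $s$, where $t^{1/(d+4)}\le s\le2t^{1/(d+4)}$. Put $\kappa=s^{-d-2}$, so that $n\kappa\ge cs$.

Consider first a single piece, with operator $\Pi'$. Define
\[
g_*(\xi)=\sum_{A\subset S}e^{-s\#A}\,g(\xi\text{ flipped on }A).
\]
Finite energy gives $\pi(g_*)\le(1+Ce^{-s})^{\#Y}$. Let $\X_s$ be the process started from a sample of $\pi$. For every $\xi$ it differs from $\X^\xi_s$ only on $\DD_s$. Hence $g(\X_s^\xi)\le e^{s\#(\DD_s\cap Y)}g_*(\X_s)$, and therefore
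\[
\sup_\xi g(\X^\xi_s)\le\|g\|_\infty^{1-\kappa}\,g_*(\X_s)^\kappa\,e^{\kappa s\#(\DD_s\cap Y)}.
\]
The sites of $Y$ can be split into at most $Cs^d$ classes such that the events $\{x\in\DD_s\}$ are independent within each class. Since $\kappa s^{d+1}\le1$, H\"older's inequality over the classes and \eqref{Ds} give $\E e^{2\kappa s\#(\DD_s\cap Y)}\le\exp(Ce^{-cs}\#Y)$. By the Cauchy-Schwarz and Jensen inequalities,
\[
\E\|\Pi'g\|_\infty\le\|g\|_\infty^{1-\kappa}\exp(Ce^{-cs}\#Y).
\]

We apply this to the pieces in turn, starting with the last one. Each operator preserves the $\pi$-mean. Let $r_j$ be the expected supremum norm after $j$ pieces, on the event that the cone is still in $Y$. Conditioning on these pieces and using Jensen's inequality, we get $r_{j+1}\le r_j^{1-\kappa}\exp(Ce^{-cs}\#Y)$. Thus
\[
\log r_n\le C\bigl((1-\kappa)^n+\kappa^{-1}e^{-cs}\bigr)L^d|Y|\le|Y|
\]
for large $t$.
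\end{pf}

\subsection{Expansion of the kernel}

\begin{prop}\label{kernel}
There are functions $\Phi_X(\s,\eta)$ of the spins of $\s$ and $\eta$ in $X$, covariant under block translations, such that
\[
P_t(\s,\eta)=\pi(\eta)\exp\sum_X\Phi_X(\s,\eta),\qquad\|\Phi_X\|_\infty\le e^{-ct|X|}.
\]
For fixed $X$ the function $\Phi_X$ is the same on all sufficiently large tori.
\end{prop}

\begin{pf}
Fix $\eta$. For a set $A$ of blocks let
\[
g_A(\xi)=\frac{1\{\xi_A=\eta_A\}}{\pi(\xi_A\mid\xi_{A^c})},\qquad
\chi_B=\sum_{A\subset B}(-1)^{|B\setminus A|}g_A .
\]
The measure $g_A\pi$ is the law of a sample of $\pi$ overwritten by $\eta$ on $A$. By the Markov property of $\pi$, the function $\chi_B$ depends only on the spins in $[B]_1$ and factorizes over separated parts of $B$. Reversibility and M\"obius inversion give
\[
P_t(\s,\eta)/\pi(\eta)=\sum_B\E\,\chi_B(\X^\s_t).
\]

Let $R(B)$ be the set of blocks met by the cone of $[B]_1$ in $[0,t]$. It is the union of the connected sets $R(\{b\})$, $b\in B$. The event $R(B)=Y$ depends only on the rings in $Y$. On this event $\chi_B(\X^\s_t)$ depends only on $\s_Y$, $\eta_Y$, and the rings and marks in $Y$. Splitting $R(B)$ into components, we see that $P_t(\s,\eta)/\pi(\eta)$ has the form of the left side of \eqref{CE}, with
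\[
z(Y)=\sum_{B\subset Y}z(B,Y),\qquad z(B,Y)=\E\bigl[\Pi_1\Pi_2\chi_B(\s)\,;\ R(B)=Y\bigr].
\]
Here $\Pi_1$ and $\Pi_2$ belong to the first and second half of $[0,t]$. By \eqref{CE} it suffices to prove $|z(B,Y)|\le(Ce^{-ct})^{|Y|}$. There are two cases.

\smallskip\noindent{\bf (i)} Suppose $|[B]_2|\le|Y|/2$. If $R(B)=Y$, a chain of length $L$ ends in each block of $Y\setminus[B]_2$. Such a chain has a part of length $\lfloor L/2\rfloor$ in one of the two halves. So one of the events ${\cal A}_1,{\cal A}_2$ occurs, where ${\cal A}_i$ says that for at least $|Y|/4$ blocks $b\in Y$ the set $[b]_1$ contains a chain of that length in half $i$. Passing to a subfamily of blocks with disjoint neighborhoods, we get $\P({\cal A}_i)\le(Ce^{-ct})^{|Y|}$. For every $A\subset B$,
\[
\E\bigl[\Pi_1\Pi_2g_A(\s)\,;\ R(B)=Y,\ {\cal A}_i\bigr]\le e^{|Y|}\,\P({\cal A}_i).
\]
For $i=1$ this follows by bounding the integrand by $\|\Pi_2g_A\|_\infty$ and applying Lemma \ref{smooth} to $\Pi_2$. For $i=2$ we condition on the second half and apply the lemma to $\Pi_1$ and the function $\Pi_2g_A$, whose $\pi$-mean is one. Summing over $A$ and $i$ gives the bound.

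\smallskip\noindent{\bf (ii)} Otherwise $|B|\ge c|Y|$. Lemma \ref{smooth}, applied to $\Pi_1$ and $|\Pi_2\chi_B|$, gives
\[
|z(B,Y)|\le e^{|Y|}\,\E\,\pi(|\Pi_2\chi_B|).
\]
The adjoint of $\Pi_2$ is obtained by reversing the order of the rings, which preserves their law. So $\pi(|\Pi_2\chi_B|)$ is distributed as the total variation norm of the signed measure
\begin{equation}\label{signed}
\E\Bigl[\sum_{A\subset B}(-1)^{|B\setminus A|}\,\delta_{\X^{\xi(A)}_{t/2}}\Bigm|\text{ring times}\Bigr],
\end{equation}
where $\xi$ is a sample of $\pi$, and $\xi(A)$ is $\xi$ overwritten by $\eta$ on $A$.

Call a block $b$ {\em forgotten} if no chain of length $L$ ends in $b$ and $\DD_{t/2}$ does not meet $[b]_1$. In that case $\X^\xi_{t/2}$ does not depend on the spins of $\xi$ in $b$, whatever the other spins are. If some $b\in B$ is forgotten, the sum in \eqref{signed} therefore cancels in pairs. Being forgotten depends only on the rings and marks in $[b]_2$, and fails with probability at most $Ct^de^{-ct}$. Hence $\E\,\pi(|\Pi_2\chi_B|)\le2^{|B|}(Ct^de^{-ct})^{|B|/5^d}$, which gives the bound.
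\end{pf}

We now return to $\Z^d$.

\begin{cor}\label{two}
Let $\s$ be distributed according to a Gibbs measure with formal Hamiltonian $G$, and let $\eta=\X_t^\s$. Then the law of $(\s,\eta)$ is a Gibbs measure for $G(\s)+H'(\eta)-\sum_X\Phi_X(\s,\eta)$.
\end{cor}

\begin{pf}
Proposition \ref{kernel} expresses the ratios $P_t(\s^x,\eta)/P_t(\s,\eta)$ and $P_t(\s,\eta^x)/P_t(\s,\eta)$ on the torus. As the torus grows they converge uniformly to the corresponding continuous functions on $\Z^d$, and the kernels converge weakly. So the joint law has the required Radon-Nikodym derivative under each single flip in either layer. This is equivalent to the DLR equations.
\end{pf}

In particular, for cubes $\L$ of blocks,
\begin{equation}\label{marg}
\mu_t(\eta_\L)=\frac{e^{O(|\partial\L|)}}{{\cal Z}_\L}\sum_{\s_\L}\exp\Bigl(-H_{\b,h,\L}(\s)-H'_\L(\eta)+\sum_{X\subset\L}\Phi_X(\s,\eta)\Bigr).
\end{equation}
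The Hamiltonians have free boundary conditions, and ${\cal Z}_\L$ is the sum of the same exponential over $\s_\L$ and $\eta_\L$. Terms $O(|\partial\L|)$ may depend on $t$ but are uniform in $\eta$.

\subsection{Initial states in the uniqueness region}\label{sec:unique}

For an interaction $\Theta$, not necessarily translation invariant, put $\|\Theta\|=\sup_x\sum_{A\ni x}\#A\,\|\Theta_A\|_\infty$.

\begin{lem}\label{robust}
For $(\b,h)\in\UU$ there is $\e_0>0$ such that $H_{\b,h}+\Theta$ has a unique Gibbs measure $\rho_\Theta$ whenever $\|\Theta\|\le\e_0$. For two such interactions, $|\rho_\Theta(\s_x)-\rho_{\Theta'}(\s_x)|\le C\|\Theta-\Theta'\|$.
\end{lem}

\begin{pf}
Let $\delta_yf=\sup_\xi|f(\xi^y)-f(\xi)|$ and $|||f|||=\sum_y\delta_yf$. The update probabilities $q_x$ and $\tilde q_x$ of the Glauber dynamics for $H_{\b,h}$ and $H_{\b,h}+\Theta$ satisfy $\|\tilde q_x-q_x\|_\infty+|||\tilde q_x-q_x|||\le C\|\Theta\|$. The second dynamics $\tilde\X$ is therefore well defined \cite[Chapter I]{Lig}. Fix $s$ and put
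\[
M(x,y)=\sup_\xi\P\bigl(\tilde\X^\xi_s(x)\ne\tilde\X^{\xi^y}_s(x)\bigr).
\]
Gronwall's inequality gives $M\le e^{s(M_0+M_1)}$ entrywise. Here $M_0$ is the adjacency matrix of $\Z^d$, and $M_1\ge0$ has row sums at most $C\|\Theta\|$. So the sum of $M(x,y)$ over $|y-x|>vs$ is at most $Ce^{-s}+C_s\|\Theta\|$.

Also by Gronwall's inequality, the two dynamics started from the same configuration differ at $(x,s)$ with probability at most $C_s\|\Theta\|$. By \eqref{erg}, each remaining $M(x,y)$ is thus at most $Ce^{-cs}+C_s\|\Theta\|$. Choosing $s$ large and then $\e_0$ small, we obtain $\sum_yM(x,y)\le1/2$.

It follows that $|||\tilde P_uf|||\le Ce^{-cu}|||f|||$ for all $u\ge0$. Hence the invariant measure is unique, and so is the Gibbs measure. If ${\cal L},{\cal L}'$ are the generators for $\Theta,\Theta'$, then
\[
|\rho_{\Theta'}(f)-\rho_\Theta(f)|=\Bigl|\int_0^\infty\rho_{\Theta'}\bigl(({\cal L}'-{\cal L})\tilde P_uf\bigr)du\Bigr|\le C\|\Theta-\Theta'\|\,|||f|||,
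\]
which gives the second claim.
\end{pf}

The case $\Theta=0$ of the next statement is part 1 of Theorem \ref{main}.

\begin{cor}\label{late}
For $(\b,h)\in\UU$ there is $T<\infty$ such that $\rho_\Theta P_t$ is Gibbs for all $t\ge T$ and all $\Theta$ with $\|\Theta\|\le\e_0/2$.
\end{cor}

\begin{pf}
We have $\|\Phi(\cdot,\eta)\|\le Ct^de^{-ct}\le\e_0/2$ for all $\eta$. So $H_{\b,h}+\Theta-\Phi(\cdot,\eta)$ has a unique Gibbs measure $\rho^\eta$. It is weakly continuous in $\eta$, since a limit of Gibbs measures is a Gibbs measure for the limiting interaction. By Corollary \ref{two} it is a version of the conditional law of $\s$ given $\eta$. The Radon-Nikodym derivative of $\rho_\Theta P_t$ under the flip at $x$ is then the $\rho^\eta$-average of a continuous function of $(\s,\eta)$, and is therefore continuous.
\end{pf}

\section{Contours and competing histories}

From now on $\b>\b_c$. We fix a large $s$ and assume
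\begin{equation}\label{regime}
L=\lceil4vs\rceil,\qquad s\le t\le2s,\qquad|h|\le e^{-\sqrt s}.
\end{equation}
We treat the conditioning and the field together as a perturbation of the zero-field model:
\[
V_X(\s)=\Phi_X(\s,\eta)+1\{|X|=1\}\,h\sum_{x\in X}\s_x .
\]
Then $\|V_X\|_\infty\le e^{-L^{1/3}|X|}$. Up to and including Lemma \ref{stable} we use only this bound and the fact that $V_X$ is a function of $\s_X$.

\subsection{The contour model}

The following representation of $\mu^+$ is proved in the Appendix. Products of configurations are taken site by site.

\begin{prop}\label{coding}
For large $L$ one can construct the following objects, covariantly under block translations, from i.i.d.\ variables $(U_b)$ indexed by the blocks: a spin configuration $\tau$, a family $\FF$ of disjoint finite connected sets of blocks, and for each $F\in\FF$ a spin configuration $\theta_F$ and a finite connected set $D(F)\supset F$. They have these properties.
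\begin{enumerate}
\item[(a)] The spins of $\tau$ in $b$ are determined by $U$ on $[b]_{12}$. The event $\{F\in\FF,\ D(F)=D\}$, and $\theta_F$ on this event, are determined by $U$ on $D$.
\item[(b)] $\theta_F$ is constant on each hole of $F$ and equals $+1$ outside $\bar F$.
\item[(c)] The probability that a given finite set $W$ is a union of sets $D(F)$ is at most $e^{-cL|W|}$.
\item[(d)] The locally finite product $\tau\prod_{F\in\FF}\theta_F$ has law $\mu^+$.
\item[(e)] For finite $\D$, the configuration $\s^{(\D)}=\tau\prod_{F:\,D(F)\subset\D}\theta_F$ stochastically dominates $-\s^{(\D)}$.
\end{enumerate}
\end{prop}

The weights of the two histories in a finite set $\D$ of blocks are the positive numbers
\begin{equation}\label{Z}
Z^\pm(\D)=\E\exp\sum_{X:\,[X]_{12}\subset\D}V_X(\pm\s^{(\D)}).
\end{equation}

A {\em contour} $\g$ is a non-empty finite connected set of blocks, also denoted by $\g$, together with a sign for each of its holes. Let $\theta_\g$ be the function on $\g^c$ given by these signs on the holes and by $+1$ outside $\bar\g$.

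\begin{lem}\label{contours}
There are real weights $w^\pm(\g)$, depending only on the $V_X$ with $X\subset\g$, such that for $q=\pm$
\begin{equation}\label{Zexp}
Z^q(\D)=\sum_{\substack{\{\g_i\}\text{ in }\D\\ \text{pairwise separated}}}\prod_iw^{q_i}(\g_i),\qquad q_i=q\prod_{j\ne i}\theta_{\g_j}|_{\g_i}.
\end{equation}
The sum of $|w^q(\g)|$ over the signs of the holes is at most $\delta^{|\g|}$, where $\delta=e^{-cL^{1/3}}$. If $V=0$, the sum of $w^q(\g)$ over these signs is zero.
\end{lem}

\begin{pf}
Let $\FF_\D=\{F\in\FF:D(F)\subset\D\}$ and $\theta_S=\prod_{F\in S}\theta_F$. By M\"obius inversion and a Mayer expansion, the integrand in \eqref{Z} equals
\[
\sum_{S'\subset S\subset\FF_\D}(-1)^{|S\setminus S'|}\sum_{\cal X}\prod_{X\in\cal X}\bigl(e^{V_X(q\tau\theta_{S'})}-1\bigr),
\]
where $\cal X$ runs over families of sets with $[X]_{12}\subset\D$. The support of a term is the union of the sets $D(F)$, $F\in S$, and $[X]_{12}$, $X\in\cal X$. Each component $\g_i$ of the support becomes a contour, with hole signs given by the product of the $\theta_F$ with $F\in S'$, $F\subset\g_i$. On $\g_i$ the factors $\theta_F$ belonging to the other components are constant, and they turn $q$ into $q_i$.

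Once the contours are fixed, the contribution of $\g_i$ depends only on $U$ on $\g_i$, by (a). The expectation therefore factorizes. This is \eqref{Zexp}, where $w^q(\g)$ is the expected sum of the terms which produce the single contour $\g$.

To bound the weights, let $W=\bigcup_{F\in S}D(F)$ and $r=e^{-L^{1/3}}$. There are at most $2^{|\g|}$ choices of $W$ and, given $U$, at most $3^{|\g|}$ choices of $(S,S')$. By (c) the set $W$ costs a factor $e^{-cL|W|}$. The sets $[X]_{12}$ must cover $\g\setminus W$, so the sum over $\cal X$ is at most
\[
r^{c|\g\setminus W|}\prod_{X\subset\g}(1+2r^{|X|/2})\le r^{c|\g\setminus W|}2^{|\g|}.
\]
This gives the bound. If $V=0$, only ${\cal X}=\emptyset$ contributes. Then $S\neq\emptyset$, and the sum over $S'$ vanishes.
\end{pf}

Let $\Int\g=\bar\g\setminus[\g]_1$, and let $I(\g)$ be the part of $\Int\g$ where $\theta_\g=-1$. The sets $I(\g)$ and $\Int\g\setminus I(\g)$ are full, and their boundaries have size at most $C|\g|$. Put
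\[
K^q(\g)=w^q(\g)\,\frac{Z^{-q}(I(\g))}{Z^q(I(\g))}.
\]
Let $\D$ be full. Summing in \eqref{Zexp} over everything inside the outermost contours gives each of them the weight $K^q(\g)Z^q(\Int\g)$. By iteration,
\begin{equation}\label{poly}
Z^q(\D)=\sum_{\substack{\{\g_i\}\text{ in }\D\\ \text{pairwise separated}}}\prod_iK^q(\g_i).
\end{equation}

Following Zahradn\'{\i}k \cite{Zah}, we call $\g$ {\em $q$-stable} if $Z^{-q}(I(\g))\le e^{3|\partial I(\g)|}Z^q(I(\g))$. For any finite $W$, let $\hat Z^q(W)$ be the sum in \eqref{poly} taken over $q$-stable contours in $W$ only. We sum over the hole signs and apply \eqref{CE}. With $\e=\delta^{1/5}$ this gives
\begin{equation}\label{uX}
\log\hat Z^q(W)=\sum_{X\subset W}u_X^q,\qquad\sum_{X\ni b}e^{|X|}\sup_V|u^q_X|\le\e/4 .
\end{equation}
The term $u^q_X$ depends only on the $V_Y$ with $Y\subset\bar X$. By Lemma \ref{contours} it vanishes if they all do. Note that $L^d\e\to0$ as $s\to\infty$. Define
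\[
f^q_b=\sum_{X\ni b}\frac{u^q_X}{|X|},\qquad\psi_b=f_b^+-f_b^-,
\]
and write $f^q(A)$ and $\psi(A)$ for the sums over $b\in A$. Then
\begin{equation}\label{Zhat}
|\log\hat Z^q(W)-f^q(W)|\le C\e|\partial W|.
\end{equation}
The numbers $f_b^q$ and $\psi_b$ are bounded by $\e$. They change by at most $\e e^{-n}$ under any change of $V$ which leaves the $V_Y$ with $Y\subset[b]_n$ fixed. We call this property {\em locality}.

\subsection{When one history dominates}

The next lemma adapts the argument of \cite{Zah} to a free energy which varies in space.

\begin{lem}\label{stable}
Suppose $\psi(A)\ge-|\partial A|$ for all finite $A$. Then $Z^-(\D)\le e^{2|\partial\D|}Z^+(\D)$ for all full $\D$, and so every contour is $+$-stable. If instead $\psi(A)\le|\partial A|$ for all finite $A$, the same holds with $+$ and $-$ exchanged.
\end{lem}

\begin{pf}
We prove the first statement by induction on $|\D|$; the second is proved in the same way. By the induction hypothesis all contours in $\D$ are $+$-stable, so $Z^+=\hat Z^+$ on all full subsets of $\D$. In this proof ``unstable'' means not $-$-stable.

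By the max-flow min-cut theorem in Gale's form \cite{Gale}, the hypothesis gives a flow of size at most one on each edge whose net inflow at every $b\in\D$ is at least $-\psi_b$. Adding this inflow to $\psi_b$, we obtain numbers $a_b\ge0$ with
\begin{equation}\label{flow}
|\psi(A)-a(A)|\le|\partial A|\qquad\text{for all }A\subset\D .
\end{equation}

We claim that $a(I(\g))\ge1$ for every unstable $\g$ in $\D$. Since $a\ge0$, it suffices to treat the case where $I=I(\g)$ contains no unstable contour. Then $Z^\pm(I)=\hat Z^\pm(I)$, and \eqref{Zhat} and \eqref{flow} give
\[
3|\partial I|<\log\frac{Z^+(I)}{Z^-(I)}\le a(I)+2|\partial I|,
\]
which proves the claim.

In \eqref{poly} for $Z^-(\D)$, fix the family $\Gamma$ of those unstable contours which do not lie in a hole of another unstable one. Every other contour either lies in $\Int\g$ for some $\g\in\Gamma$, or is stable and lies in $W_\Gamma=\D\setminus\bigcup_{\g\in\Gamma}[\bar\g]_1$. Hence
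\[
Z^-(\D)=\sum_\Gamma\hat Z^-(W_\Gamma)\prod_{\g\in\Gamma}w^-(\g)\,Z^+(I(\g))\,Z^-(\Int\g\setminus I(\g)).
\]
By induction the last factor is at most $e^{C|\g|}Z^+(\Int\g\setminus I(\g))$. Also $|\partial W_\Gamma|\le|\partial\D|+C\sum_{\g\in\Gamma}|\g|$. So \eqref{Zhat} and \eqref{flow} yield
\begin{equation}\label{ratio}
\frac{Z^-(\D)}{Z^+(\D)}\le e^{2|\partial\D|}\sum_\Gamma e^{-a(W_\Gamma)}\prod_{\g\in\Gamma}(C\delta)^{|\g|}.
\end{equation}

It remains to show that this sum is at most one. Select each unstable contour in $\D$ independently with probability $p(\g)=\delta^{|\g|/2}$. For every block $b$ we have $\sum_{\g:\,b\in\bar\g}p(\g)\le1/2$. Let ${\cal E}_\Gamma$ be the event that all members of $\Gamma$ are selected, and that every other selected contour lies in $\Int\g$ for some $\g\in\Gamma$. These events are disjoint.

A contour $\g'$ excluded by ${\cal E}_\Gamma$ either has $\bar\g'\subset W_\Gamma$, or $\bar\g'$ meets $[\g]_1$ for some $\g\in\Gamma$. Since $a(\bar\g')\ge1$, the total $p$-mass of the first kind is at most $a(W_\Gamma)/2$. That of the second kind is at most $\frac12 3^d\sum_{\g\in\Gamma}|\g|$. Using $1-p\ge e^{-2p}$ we obtain
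\[
\P({\cal E}_\Gamma)\ge e^{-a(W_\Gamma)}\prod_{\g\in\Gamma}\bigl(e^{-3^d}\delta^{1/2}\bigr)^{|\g|}.
\]
For small $\delta$ this dominates the corresponding term in \eqref{ratio}.
\end{pf}

We now display the dependence on $\eta$ and relate the dominant history to $\mu_t$.

\begin{lem}\label{cyl}
If $\psi(A,\eta)\ge-\frac12|\partial A|$ for all finite $A$, then for cubes $\L$
\[
\log\mu_t(\eta_\L)=c^+_\L-H'_\L(\eta)+f^+(\L,\eta)+O(|\partial\L|),
\]
where $c_\L^+$ does not depend on $\eta$. If $\psi(A,\eta)\le\frac12|\partial A|$ for all finite $A$, the same holds with $f^-$ and a constant $c_\L^-$.
\end{lem}

\begin{pf}
Both $\mu^+$ and $\mu^-$ are Gibbs measures for $H_{\b,0}$. So \eqref{marg} gives, for either sign,
\[
\log\mu_t(\eta_\L)=c^\pm_\L-H'_\L(\eta)+\log\mu^\pm\Bigl(\exp\sum_{X\subset\L}V_X\Bigr)+O(|\partial\L|).
\]
Let $V^\L$ be obtained from $V$ by dropping the terms with $X\not\subset\L$. By locality, \eqref{G1} and \eqref{G2}, the value of $\psi(A)$ for $V^\L$ is at least $\psi(A\cap\L,\eta)-C\e|\partial A|\ge-|\partial A|$. By Lemma \ref{stable} we have $Z^+=\hat Z^+$ on full sets for $V^\L$. Let $\D$ increase to $\Z^d$ through cubes. Proposition \ref{coding}(d) and locality give
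\[
\log\mu^+\Bigl(\exp\sum_{X\subset\L}V_X\Bigr)=\sum_{b\in\Z^d}f_b^+(V^\L)=f^+(\L,\eta)+O(|\partial\L|).
\]
The other case is identical.
\end{pf}

\section{Neutral configurations and the criterion for Gibbsianness}

We continue to assume \eqref{regime}. The functions $\psi_b(\eta)$ are continuous and covariant under block translations. By locality and \eqref{G1},
\begin{equation}\label{loc}
\begin{aligned}
\sum_{b\in A}|\psi_b(\eta)-\psi_b(\eta')|&\le C\e|\partial A|&&\text{if }\eta=\eta'\text{ on }A,\\
\sum_{b\notin A}|\psi_b(\eta)-\psi_b(\eta')|&\le C\e|\partial A|&&\text{if }\eta=\eta'\text{ off }A.
\end{aligned}
\end{equation}

\subsection{The extremal conditionings}

\begin{lem}\label{ground}
There are numbers $-\e\le\a_-\le\a_+\le\e$ and configurations $\eta^\pm$ such that, for all finite $A$ and all $\eta$,
\[
\a_-|A|-C\e|\partial A|\le\psi(A,\eta)\le\a_+|A|+C\e|\partial A|,\qquad
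\bigl|\psi(A,\eta^\pm)-\a_\pm|A|\bigr|\le C\e|\partial A|.
\]
\end{lem}

\begin{pf}
Let $\eta_n$ minimize $\psi(\L_n,\cdot)$, where $\L_n$ is the centered cube of radius $n$. Along a subsequence $\eta_n\to\eta^-$ and $\psi(\L_n,\eta_n)/|\L_n|\to\a_-$. Put $m(A)=\min_\eta\psi(A,\eta)$. If $A+z\subset\L_n$, we can overwrite $\eta_n$ on $A+z$ by a minimizer for that set. So \eqref{loc} gives
\[
m(A)\le\psi(A+z,\eta_n)\le m(A)+C\e|\partial A|.
\]
Taking $z=0$ and $n\to\infty$ shows that $\psi(A,\eta^-)$ lies between these bounds. Averaging over $z$ first shows that $\a_-|A|$ does too. Maximizers give $\a_+$ and $\eta^+$.
\end{pf}

\begin{lem}\label{equiv}
If $\a_-\ge0$, then $Z^-(\D)\le e^{2|\partial\D|}Z^+(\D)$ for all $\eta$ and all full $\D$. Conversely, if $Z^-(\D)\le e^{3|\partial\D|}Z^+(\D)$ for all $\eta$ and all full $\D$, then $\a_-\ge0$. The same statements hold for $\a_+\le0$, with $Z^+$ and $Z^-$ exchanged.
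\end{lem}

\begin{pf}
The first claim follows from Lemmas \ref{ground} and \ref{stable}. Under the converse hypothesis every contour is $+$-stable. Suppose $\a_-<0$. For $\eta=\eta^-$ every contour is then also $-$-stable, by Lemma \ref{stable}. So \eqref{Zhat} gives $\log(Z^-(\D)/Z^+(\D))\ge|\a_-||\D|-|\partial\D|$, which contradicts the hypothesis for large cubes.
\end{pf}

\subsection{Construction of a neutral configuration}

\begin{lem}\label{neutral}
Suppose $\a_-<0<\a_+$. Then there are a configuration $\eta^*$ and a site $x$ such that
\begin{equation}\label{neut}
|\psi(A,\eta^*)|\le C\e|\partial A|\quad\text{for all finite }A,
\end{equation}
with $C$ independent of $\a_\pm$, and
\begin{equation}\label{pivot}
\sum_b\bigl(\psi_b((\eta^*)^x)-\psi_b(\eta^*)\bigr)\ne0 .
\end{equation}
\end{lem}

\begin{pf}
We assume $|\a_-|\le\a_+$; otherwise replace $\psi$ by $-\psi$.

\smallskip\noindent{\bf (i)} {\em Two types of cubes.} Tile the block lattice by cubes $Q$ of side $N$, ordered lexicographically. Let $e(Q)$ be the sum of $u_X^+-u_X^-$ over all $X$ for which $Q$ is the last cube met by $X$. It is also the last cube met by $\bar X$, so $e(Q)$ depends only on $\eta$ in $Q$ and in earlier cubes. By \eqref{uX}, for every finite union $A$ of cubes,
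\begin{equation}\label{charges}
\Bigl|\psi(A)-\sum_{Q\subset A}e(Q)\Bigr|\le C\e|\partial A|.
\end{equation}

Suppose that $\eta$ equals $\eta^+$ on the slab $Q_j$ formed by the first $j$ layers of $Q$, and $\eta^-$ on $Q\setminus Q_j$. By Lemma \ref{ground}, \eqref{loc} and \eqref{G2}, whatever $\eta$ is outside $Q$,
\begin{equation}\label{incube}
\bigl|\psi(B)-\a_+|B\cap Q_j|-\a_-|B\setminus Q_j|\bigr|\le C\e|\partial B|\qquad\text{for }B\subset Q.
\end{equation}
In particular $N^{1-d}e(Q)$ differs from $\ell(j)=\a_+j+\a_-(N-j)$ by at most $C_0\e$, with $C_0$ independent of $N$.

Choose $N=\lceil C_0\e/|\a_-|\rceil$. Then $-(C_0+1)\e\le\ell(0)\le-C_0\e$ and $\ell(N)\ge C_0\e$, and the increments of $\ell$ are at most $2\e$. Let $j_1$ be the first index with $\ell(j_1)\ge C_0\e$. The choice $j=0$ forces $e(Q)\le0$, and the choice $j=j_1$ forces $e(Q)\ge0$. In both cases $|e(Q)|\le C\e N^{d-1}$ and $\a_+j+|\a_-|N\le C\e$. Since $|B\cap Q_j|\le j|\partial B|$ and $|B|\le N|\partial B|$, inequality \eqref{incube} gives, for both types,
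\begin{equation}\label{small}
|\psi(B)|\le C\e|\partial B|\qquad\text{for }B\subset Q.
\end{equation}

\smallskip\noindent{\bf (ii)} {\em Balancing.} Take a large box made of cubes, and fix $\eta$ arbitrarily outside it. Fill its cubes in lexicographic order. Choose the type of $Q$ so that $e(Q)$ has the sign opposite to the sum of $e$ over the preceding cubes of the box in the same row, rows being taken in the first coordinate direction. All these partial sums are then bounded by $C\e N^{d-1}$. A union $A$ of cubes in the box splits into maximal runs along rows, and each run contributes $2N^{d-1}$ edges to $\partial A$. So \eqref{charges} gives $|\psi(A)|\le C\e|\partial A|$ for such $A$.

Now let $A$ be any subset of the box. Let $A'$ be the union of the cubes which are more than half filled by $A$, and let $B_Q=(A\triangle A')\cap Q$. By \eqref{G3} we have $\sum_Q|\partial B_Q|\le C|\partial A|$, and hence also $|\partial A'|\le C|\partial A|$. With \eqref{small} we get
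\[
|\psi(A)|\le|\psi(A')|+\sum_Q|\psi(B_Q)|\le C\e|\partial A|.
\]
As the box grows, any limit point $\eta^0$ of these configurations satisfies \eqref{neut}.

\smallskip\noindent{\bf (iii)} {\em Choice of the site.} For a finite set $S$ of sites, let $J(S)$ be the total change of the $\psi_b$ when $\eta^0$ is flipped on $S$. Overwriting $\eta^0$ by $\eta^+$ on a large cube gives $J>0$, because $\a_+>0$. Choose a set $S$ with $J(S)\ne0$ which is minimal under inclusion, and pick $x\in S$. Let $\eta^*$ be $\eta^0$ flipped on $S\setminus\{x\}$. Then \eqref{pivot} holds.

For finite $A$, let $\eta'$ equal $\eta^*$ on $A$ and $\eta^0$ elsewhere. It is obtained from $\eta^0$ by flipping a proper subset of $S$, so $\sum_b(\psi_b(\eta')-\psi_b(\eta^0))=0$. By \eqref{loc}, $\psi(A,\eta')$ is therefore within $C\e|\partial A|$ of both $\psi(A,\eta^0)$ and $\psi(A,\eta^*)$. Thus $\eta^*$ satisfies \eqref{neut}.
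\end{pf}

\subsection{The criterion}

\begin{thm}\label{crit}
Assume \eqref{regime}, with $s$ large.
\begin{enumerate}
\item If $\a_-\ge0$ or $\a_+\le0$, then $\mu_t$ is a Gibbs measure for $H'+\Theta$, where $\Theta$ is a block-periodic interaction with $\|\Theta\|\le CL^d\e$.
\item If $\a_-<0<\a_+$, then $\mu_t$ is not Gibbs.
\end{enumerate}
\end{thm}

\begin{pf}
1. Suppose $\a_-\ge0$; the other case is the same with $u^-$ in place of $u^+$. Define $\Theta_A(\eta)=-\sum_{X:\bar X=A}u_X^+(\eta)$. The bound on $\|\Theta\|$ follows from \eqref{uX} and $|\bar X|\le|X|^d$. Lemma \ref{cyl} applies to every $\eta$. It shows that the probabilities $\mu_t(\eta_\L)$ agree, up to a factor $e^{O(|\partial\L|)}$, with those of a block-periodic Gibbs measure for $H'+\Theta$. So the specific relative entropy of $\mu_t$ with respect to that measure is zero. By the variational principle \cite[Chapter 15]{Geo}, $\mu_t$ is a Gibbs measure for $H'+\Theta$.

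\smallskip
2. Take $\eta^*$ and $x$ from Lemma \ref{neutral}. By locality, $(\eta^*)^x$ also satisfies \eqref{neut}, with a larger constant. Put
\[
k^\pm=H'(\eta^*)-H'((\eta^*)^x)+\sum_b\bigl(f_b^\pm((\eta^*)^x)-f_b^\pm(\eta^*)\bigr).
\]
By \eqref{pivot}, $k^+\ne k^-$. Suppose that $\log(d\mu_t^x/d\mu_t)$ has a continuous version $k$. We show that $k(\eta^*)$ equals both $k^+$ and $k^-$.

Let $P$ be the cube of radius $n$ around the block of $x$. Tile the block lattice by cubes $Q$ of a much larger side $N$, one of which contains $P$, and repeat $P$ periodically. Let $\zeta$ be the translated pattern $\eta^*|_P$ on each copy of $P$, and $\eta^+$ elsewhere. Let $\zeta'$ be $\zeta$ flipped at all copies of $x$.

Consider a cube $Q$ with its copy of $P$, and $B\subset Q$. By \eqref{loc}, \eqref{G2}, \eqref{neut} and Lemma \ref{ground},
\[
\psi(B,\zeta)\ge\a_+|B\setminus P|-C\e|\partial B|.
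\]
If $|B|\le|Q|/2$, this is at least $-C\e|\partial_QB|$ by \eqref{G3}. Otherwise it is at least
\[
\a_+(N^d/2-|P|)-C\e\bigl(|\partial_QB|+2dN^{d-1}\bigr),
\]
which is at least $-C\e|\partial_QB|$ for large $N$. Summing over the cubes, we get $\psi(A,\zeta)\ge-C\e|\partial A|$ for all finite $A$. The same holds for $\zeta'$. So Lemma \ref{cyl} gives, for large cubes $\L$ tiled by the $Q$,
\[
\log\frac{\mu_t(\zeta'_\L)}{\mu_t(\zeta_\L)}=H'_\L(\zeta)-H'_\L(\zeta')+f^+(\L,\zeta')-f^+(\L,\zeta)+O(|\partial\L|).
\]

We evaluate both sides by flipping the $|\L|/N^d$ copies of $x$ one at a time. On the left, each flip contributes the logarithm of an average of a translate of $e^k$ over a cylinder set. By continuity of $k$ and translation invariance of $\mu_t$, this is $k(\eta^*)+o(1)$. On the right, each flip contributes $k^++o(1)$, by locality. Both errors tend to zero as $n\to\infty$, uniformly in $N$ and $\L$. Dividing by $|\L|/N^d$ and letting first $\L$ and then $n$ grow, we find $k(\eta^*)=k^+$.

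With $\eta^-$ as the background, the same argument gives $k(\eta^*)=k^-$. This is a contradiction.
\end{pf}

\section{The threshold time}

\subsection{Monotonicity in time}

\begin{lem}\label{mono}
Fix $s,L,h$ as in \eqref{regime}. The set of $t\in[s,2s]$ with $\a_-\ge0$ is either empty or a closed interval ending at $2s$. The same holds for the set where $\a_+\le0$.
\end{lem}

\begin{pf}
Let $\D$ be full, and place it in a large torus. Consider the random configuration equal to $\pm\s^{(\D)}$ on $\D$ and to $+1$ elsewhere. Let $\nu^\pm$ be its law, weighted by the factors containing $h$ in \eqref{Z}. These two finite measures do not depend on $t$ or $\eta$. Since $P_t$ is a Markov semigroup on a finite set, the function
\[
r_\D(t)=\max_\eta\log\frac{\nu^-P_t(\eta)}{\nu^+P_t(\eta)}
\]
is continuous and non-increasing.

Insert Proposition \ref{kernel}. The factor $\pi(\eta)$ and the terms $\Phi_X$ with $X\cap\D=\emptyset$ cancel in the ratio. The terms with $[X]_{12}\subset\D$ produce $Z^\pm(\D)$. The remaining terms have total norm at most $Ce^{-ct}|\partial\D|$. Hence
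\[
\Bigl|r_\D(t)-\max_\eta\log\frac{Z^-(\D)}{Z^+(\D)}\Bigr|\le\tfrac12|\partial\D|\qquad\text{for all }t\in[s,2s].
\]
At any time with $\a_-\ge0$, Lemma \ref{equiv} gives $r_\D\le\frac52|\partial\D|$ for all full $\D$. This bound extends to the infimum of these times and to all later times. For such $t\le2s$ the converse part of Lemma \ref{equiv} gives $\a_-\ge0$. The proof for $\a_+$ is the same.
\end{pf}

\subsection{Proof of part 2 of the Main Theorem}

Let $\e_0$ be the constant of Lemma \ref{robust} for the parameters $(\b',h')$. Choose $T$ so large that Corollary \ref{late} holds for these parameters, that the preceding results hold for all $s\ge T$, and that the interaction in Theorem \ref{crit} has $\|\Theta\|\le\e_0/2$. Let $s\ge T$ and $|h|\le e^{-\sqrt s}$. We prove three statements.

\medskip\noindent{\bf (i)} {\em If $\mu_s$ is Gibbs, then $|h|\ge ce^{-2s}$.}

By Theorem \ref{crit}, $\mu_s$ is the Gibbs measure for some $H'+\Theta$ with $\|\Theta\|\le\e_0/2$. Consider
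\[
p(\lambda)=\lim_{\L\uparrow\Z^d}\frac1{\#\L}\log\mu_s\Bigl(\exp\lambda\sum_{x\in\L}\eta_x\Bigr),
\]
which is the change in the pressure caused by an additional field $\lambda$. Tangents to the pressure are given by periodic Gibbs measures \cite[Chapter 16]{Geo}. By Lemma \ref{robust}, $p$ therefore has a $C$-Lipschitz derivative for $|\lambda|<\e_0/2$. Hence $p(\lambda)+p(-\lambda)\le C\lambda^2$.

Now compare \eqref{marg} for $\mu_0$ with \eqref{marg} for the zero-field initial measures $\mu^\pm$. This gives
\[
\mu_s(\eta_\L)\ge e^{-2|h|\#\L-O(|\partial\L|)}\,(\mu^\pm P_s)(\eta_\L).
\]
Let $m_s^\pm$ be the magnetization of $\mu^\pm P_s$. By Jensen's inequality, $p(\pm\lambda)\ge\pm\lambda m_s^\pm-2|h|$. In a monotone coupling of the two evolutions, a disagreement at a site persists at least until its clock rings. Thus $m_s^+-m_s^-\ge2m^*e^{-s}$, and for $0\le\lambda<\e_0/2$,
\[
2m^*e^{-s}\lambda\le C\lambda^2+4|h|.
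\]
Taking $\lambda$ to be a small multiple of $e^{-s}$ proves the claim.

\medskip\noindent{\bf (ii)} {\em There is $c_1>0$ such that $\mu_s$ is Gibbs if $|h|\ge e^{-c_1s}$.}

Choose $c_1$ so that $\sum_{X\ni b}\|\Phi_X\|_\infty\le e^{-c_1s}$ at time $t=s$. If $h\ge e^{-c_1s}$, the exponent in \eqref{Z} is an increasing function of the spins, for every $\eta$. By Proposition \ref{coding}(e) we have $Z^+(\D)\ge Z^-(\D)$. Lemma \ref{equiv} gives $\a_-\ge0$, and Theorem \ref{crit} applies. For negative $h$ we get $\a_+\le0$ in the same way.

\medskip\noindent{\bf (iii)} {\em If $s$ is the infimum of the times $t\ge s$ at which $\mu_t$ is Gibbs, then $\mu_t$ is Gibbs for all $t\ge s$.}

By Theorem \ref{crit}, one of the two sets in Lemma \ref{mono} has infimum $s$, and so equals $[s,2s]$. Thus $\mu_t$ is Gibbs on $[s,2s]$, and $\mu_s$ is the Gibbs measure for some $H'+\Theta$ with $\|\Theta\|\le\e_0/2$. For $t\ge2s$ we have $t-s\ge T$, so $\mu_t=\mu_sP_{t-s}$ is Gibbs by Corollary \ref{late}.

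\medskip
For $h=0$, statement (i) is part 2(a) of Theorem \ref{main}. For $h\ne0$ put $t_1=c_1^{-1}\log(1/|h|)$. If $|h|$ is small enough, then $t_1\ge T$, and $|h|\le e^{-\sqrt s}$ for all $s\le t_1$. Define
\[
t_{\rm rec}=\inf\{t\ge T:\ \mu_t\text{ is Gibbs}\}.
\]
By (ii), $t_{\rm rec}\le t_1$. By (iii), $\mu_t$ is Gibbs for all $t\ge t_{\rm rec}$. By (i), $t_{\rm rec}\ge\frac12\log(1/|h|)-C$, which exceeds $T$ for small $|h|$. This proves part 2(b).\hfill$\Box$

\section{Appendix: Proof of Proposition \ref{coding}}

We first generate the random-cluster representation from i.i.d.\ variables, and then assign relative signs to its clusters. The first step is a block version of the constructions by coupling from the past of Harel and Spinka \cite{HS} and Ott \cite{Ott2}. The use of relative signs is in the spirit of Ray and Spinka \cite{RS}.

\subsection{Input on the random-cluster model}

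Let $\phi$ be the infinite-volume FK-Ising measure with $p=1-e^{-2\b}$. The measure $\mu^+$ is obtained from a sample $\omega$ of $\phi$ by giving spin $+1$ to the infinite cluster and independent fair signs to the finite clusters.

Call a block $b$ {\em regular} if the restriction of $\omega$ to $[b]_1$ has a cluster, the {\em main} one, which meets every block of $[b]_1$, and all its other clusters have diameter less than $L/2$. For $\b>\b_c$ and large $L$,
\begin{equation}\label{FK}
\phi(b\text{ is regular})\ge1-e^{-cL},\qquad
\phi^1_{[b]_2}(e\text{ open})-\phi^0_{[b]_2}(e\text{ open})\le e^{-cL}\quad\text{for }e\subset[b]_1 .
\end{equation}
Here $\phi^1$ and $\phi^0$ are the wired and free measures. For $d\ge3$ the first bound follows from \cite{Pis,Bod} and the second from \cite[Corollary 1.4]{DGR}. For $d=2$ they follow from \cite{CM} and \cite{Ale}, together with duality and \cite{ABF}.

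A site of a regular block which is joined by an open path to distance $L/2$ belongs to the main cluster of that block. In particular, the main clusters of adjacent regular blocks intersect.

Let $F$ be a finite connected set of blocks and $O$ a component of its complement. The blocks of $O$ adjacent to $F$ form the {\em rim} of $O$. The rim is connected \cite{Tim}. We obtain:

\begin{itemize}
\item[($*$)] If all blocks of the rim are regular, then all sites of the rim which are joined to distance $L/2$ are connected to each other within the $1$-neighborhood of the rim. Their cluster meets every block of that neighborhood.
\end{itemize}

Let $\omega^F$ be obtained from $\omega$ by contracting each component $O$ of $F^c$ to a point. Its clusters, regarded as sets of sites, depend only on the edges touching $F$.

\subsection{Generating the edges}

An {\em update} of $b$ resamples the edges inside $[b]_2$ from their conditional FK law. It does so edge by edge in a fixed order, comparing conditional probabilities with fresh uniform variables. In each {\em sweep} $n\le0$ the blocks are updated in lexicographic order. The variable $U_b$ consists of the uniform variables of all updates of $b$, and of two fair signs for each site of $b$.

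Start from an independent sample of $\phi$ and perform the sweeps $-N,\dots,0$ on the blocks of $[-N,N]^d$. The result has law $\phi$. We show that each edge is eventually constant as $N\to\infty$, with a limit determined by $U$.

For each $(b,n)$ define an upper and a lower process on the edges inside $[b]_2$. They begin with the update of $b$ in sweep $n-1$ and end with sweep $n$. They perform each update on these edges only, with the same uniform variables, and they regard all other edges as open, respectively closed. By monotonicity they enclose the true process. They have laws $\phi^1_{[b]_2}$ and $\phi^0_{[b]_2}$ after the first update, and hence after every update.

Call $(b,n)$ {\em calm} if, at the start of sweep $n$ and throughout it, the two processes agree on $[b]_1$ and make $b$ regular. This event depends only on the updates of the blocks of $[b]_4$ in sweeps $n-1$ and $n$. On it, these updates determine the edges in $[b]_1$ during sweep $n$. There are boundedly many of them, so by \eqref{FK} the event has probability at least $1-e^{-cL}$.

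Let $\cal N$ be the set of points $(b,n)$ such that $(b',n)$ is not calm for some $b'\in[b]_6$. By finite-range dependence, a given set of $m$ points lies in $\cal N$ with probability at most $e^{-cLm}$. So all $\ell^\infty$-components $\cal K$ of $\cal N$ are finite. Let $D({\cal K})$ be the $12$-neighborhood of the spatial projection of $\cal K$. Whether a given $\cal K$ is a component is determined by $U$ on $D({\cal K})$.

We claim that for large $N$ and $(b,n)\in\cal K$, the edges touching $b$ during sweep $n$ are also determined by $U$ on $D({\cal K})$. We use induction along the sequence of updates. Edges touching a calm block are known. At the start of sweep $n$ the edges touching $b$ are known, because $(b,n-1)$ either lies in $\cal K$ or is calm.

It remains to consider an update of some $b'$ which involves an edge touching a non-calm block $b$ with $(b,n)\in\cal K$. Then $[b']_2\subset[b]_4$. Let $F$ be the component of the $n$-th slice of $\cal N$ which contains $[b]_6$. The blocks outside $F$ and adjacent to it are calm, and hence regular. Their $1$-neighborhoods avoid $[b']_2$. The update depends only on which sites of $[b']_2$ are joined by open edges outside $[b']_2$. Paths from $[b']_2$ to $F^c$, and paths between different components of $F^c$, have diameter at least $L$. So by ($*$) these connections do not change when the components of $F^c$ are contracted. They are therefore determined by the edges touching $F$, which are known. This proves the claim.

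Let $\omega$ be the limit configuration at the end of sweep $0$. It has law $\phi$. Let $\FF$ be the family of components of the slice $n=0$ of $\cal N$. For $F\in\FF$ put $D(F)=D({\cal K})$, where ${\cal K}\supset F\times\{0\}$.

If $W$ is a union of sets $D(F)$, then the corresponding sets $\cal K$ have together $m\ge25^{-d}|W|$ points, and each of them meets $W\times\{0\}$. There are at most $C^{m+|W|}$ such unions of size $m$. Summing $C^{m+|W|}e^{-cLm}$ over $m$ gives (c). By the Borel-Cantelli lemma, each block lies in only finitely many $\bar F$.

\subsection{Assigning the signs}

Order the sites lexicographically, and let ``left'' refer to the first coordinate. Call a cluster of $\omega$ {\em small} if its diameter is less than $L$, and {\em large} otherwise.

If a small cluster has its first site in a block which is calm in sweep $0$, let $\tau$ on this cluster be the first sign attached to that site. Put $\tau=+1$ elsewhere. Every finite cluster of $\omega^F$ meets $F$, by ($*$). Let $\theta_F$ on such a cluster be the second sign attached to its first site in $F$, and put $\theta_F=+1$ on the infinite cluster of $\omega^F$. Properties (a) and (b) follow from the construction.

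Let $\cal P$ be the family of sets, with multiplicity, which received a random sign. These signs are independent given everything else. Each member of $\cal P$ is a finite union of finite clusters of $\omega$, and each site lies in finitely many members. Every small cluster is a member. Indeed, if its first site lies in a non-calm block, then it is contained in some $F$ and is a cluster of $\omega^F$.

\smallskip\noindent{\em Any two members are nested or disjoint.} Only the case of finite clusters $P$ of $\omega^F$ and $P'$ of $\omega^{F'}$ with $F\ne F'$ needs an argument. Let $O$ be the component of $F^c$ containing $F'$, and $O'$ the component of $(F')^c$ containing $F$. The complement of $O$ is connected and contains $F$, so $O\cup O'$ is the whole lattice. The set $P$ either contains $O$ or avoids it, and likewise for $P'$ and $O'$. They cannot both contain these sets, because they are finite. If $P\supset O$ and $P'\cap O'=\emptyset$, then $P'\subset P$, and symmetrically. If both avoid them, then $P\subset O'$ is disjoint from $P'$.

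\smallskip
Now take any subfamily of $\cal P$ which is chosen independently of the signs. Give each site the product of the signs of the members containing it, and group the sites according to the members in which they lie. Revealing the signs from larger sets to smaller ones shows that these classes receive independent fair signs. The only exception is the class of sites lying in no member, which receives $+1$. The negative of this configuration has the same description with $-1$ on the exceptional class. This proves (e). For (d) it remains to show that the classes of the whole family are the clusters of $\omega$.

\smallskip\noindent{\em Any two clusters $K\ne K'$ are distinguished by a member of $\cal P$.} This is clear if one of them is small. Otherwise we may assume that $K$ is finite, and that $K'$ is infinite or has an earlier first site than $K$. The block $b$ containing the first site of $K$ is not regular, since otherwise $K$ would meet the block to the left of $b$. So $b$ lies in some $F\in\FF$.

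Let $P$ be the cluster of $\omega^F$ containing $K$. Suppose $K$ meets a component $O$ of $F^c$. By ($*$), $K$ is then the only large cluster meeting the rim of $O$, and it meets every block of the rim. The component $O$ must be bounded, because the rim of the unbounded component contains a block to the left of $F$. Any other large cluster meeting $O$ is confined to $O$ minus its rim. The leftmost blocks of $O$ belong to the rim, so such a cluster is finite and has a later first site than $K$. Small clusters cannot join two components of $F^c$. Hence $P$ consists of $K$, the bounded components which $K$ meets, and the clusters meeting these components. Thus $P$ is finite, contains $K$, and does not contain $K'$. This proves (d).\hfill$\Box$

\end{document}
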